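\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof that sparse graphs are fan-good}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $F_k$ for the fan with $k$ triangles and $tF_k$ for the disjoint union of $t$ such fans. Huang, Zhang, and Chen (2025) proved that a connected graph $G$ of order $n\ge 36k^4$ and size at most $n(1+1/(204k^3+126k^2))$ satisfies $r(G,F_k)=2n-1$, and obtained a similar theorem for $tF_k$. We derive both theorems from one short argument that uses no earlier result. It also needs weaker hypotheses: we show that
$$r(G,tF_k)=2n+t-2$$
for every connected graph $G$ of order $n\ge 36t^2k^2$ and size at most $13n/12$. The bound on the size no longer depends on $k$ or $t$, and for $t=1$ the bound on the order is best possible up to a constant factor.

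\vskip 2mm
\noindent{\bf Keywords}: Ramsey goodness, sparse graph, fan
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(G,H)$ of graphs $G$ and $H$ is the least $N$ for which no red-blue coloring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. Let $\chi(H)$ be the chromatic number of $H$, and let $\sigma(H)$ be the least size of a color class in a proper coloring of $H$ with $\chi(H)$ colors. A construction of Burr~\cite{Burr1981} shows that
$$r(G,H)\ge(\chi(H)-1)(n-1)+\sigma(H)$$
whenever $G$ is connected and has $n\ge\sigma(H)$ vertices, and $G$ is called \emph{$H$-good} when this bound is attained. By a theorem of Chv\'atal~\cite{Chvatal1977}, trees are good for every complete graph. For the triangle, linearly many edges can be added to a tree without losing this property.

\begin{thm}[Burr, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{BEFRS1980}]\label{triangle}
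Every connected graph of order $n\ge4$ and size at most $(17n+1)/15$ is $K_3$-good.
\end{thm}

The \emph{fan} $F_k$ is obtained by joining a new vertex to all vertices of a matching with $k$ edges, so $F_1=K_3$. Zhang, Broersma, and Chen~\cite{ZBC} proved that trees of order $n\ge 3k^2-2k-1$ are $F_k$-good. For stars and $k\ge6$ they found the sharp condition $n\ge k^2-k+1$. Brennan~\cite{Brennan} showed that this condition suffices for all trees when $k\ge9$ and for all unicyclic graphs when $k\ge18$, and asked how many cycles force a connected graph not to be $F_k$-good. His question led to the following two theorems.

\begin{thm}[Huang, Zhang, and Chen~\cite{HZCfan}]\label{one}
For $k\ge1$, every connected graph $G$ of order $n\ge36k^4$ and size at most $n(1+1/(204k^3+126k^2))$ satisfies $r(G,F_k)=2n-1$.
\end{thm}

\begin{thm}[Huang, Zhang, and Chen~\cite{HZCfan}]\label{many}
For $k,t\ge1$, every connected graph $G$ of order $n\ge161t^2k^4$ and size at most $n(1+1/(204tk^3+147tk^2))$ satisfies $r(G,tF_k)=2n+t-2$.
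\end{thm}

The only earlier proofs we know of are the original ones. That of Theorem~\ref{one} first establishes the weaker bound $2n+k-2$, and then treats the three cases of the Trichotomy Lemma of Zhang and Chen~\cite{ZC}. It relies on a path extension lemma~\cite{EFRS1985}, on Hall's theorem, and on Ramsey numbers of stars versus fans~\cite{ZBC} and of sparse graphs versus matchings~\cite{ZC} and stars~\cite{HZCstar}. The proof of Theorem~\ref{many} needs a separate theorem on stars, and goes through the three cases again within an induction on $t$.

We give a direct proof of the following statement, which contains Theorems~\ref{one} and~\ref{many}.

\begin{thm}\label{main}
Let $k$ and $t$ be positive integers. Every connected graph $G$ of order $n\ge36t^2k^2$ and size at most $13n/12$ satisfies
$$r(G,tF_k)=2n+t-2.$$
\end{thm}

The proof uses none of the results above and does not divide into cases according to the shape of $G$. Its main point is that, in the absence of a blue fan, a red copy of a sparse graph can be enlarged by one vertex unless some vertex at the point of attachment has a red clique of order nearly $n$ in its blue neighborhood. A first attempt to embed $G$ therefore yields one such clique. A second attempt, with all points of attachment inside this clique, yields another one disjoint from it. A count of the remaining vertices then gives the exact bound.

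Several ingredients have earlier sources. Deleting leaves and shortening paths until a small graph remains is the method of~\cite{BEFRS1980}, and Claim~\ref{first} adapts it to fans. Sorting the vertices with respect to two large, almost entirely red sets is how stars are handled in~\cite[Section~4]{HZCfan}; here this is done for all sparse graphs at once. Placing an independent set of $G$ outside a large red clique, as in Claim~\ref{common}, is a familiar step, and versions of it appear in~\cite{FL,ZC}.

Section~\ref{lemmas} contains four elementary lemmas, and Section~\ref{proof} deduces Theorem~\ref{main} from them.

Our notation is as follows. Graphs are finite and simple. The order and size of $H$ are $|H|$ and $e(H)$, and $d(v)$ is the degree of a vertex $v$. A \emph{colored} complete graph has each edge red or blue, and $N_B(x)$ is the set of blue neighbors of its vertex $x$. A \emph{red clique} is a set of vertices spanning no blue edge. A \emph{red embedding} of $H$ in a vertex set $S$ is an injection $V(H)\to S$ that takes every edge of $H$ to a red edge.

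\section{Some Basic Lemmas}\label{lemmas}

A \emph{tip} of a graph $H$ is a set $T$ consisting either of one vertex of degree $1$ or of two adjacent vertices of degree $2$. The \emph{anchors} of $T$ are the vertices outside $T$ with a neighbor in $T$; there are one or two of them. To \emph{reduce} $T$ is to delete its vertex if $|T|=1$, and to replace its two vertices by one new vertex, adjacent exactly to the anchors, if $|T|=2$. The resulting graph $H_T$ has $|H|-1$ vertices and at most $e(H)-1$ edges, and it is connected if $H$ is. Two tips are \emph{separated} if they are disjoint and no edge joins them.

We first show that a sparse graph has many tips.

\begin{lem}\label{tips}
A graph $H$ without isolated vertices has at least $(6|H|-5e(H))/20$ pairwise separated tips.
\end{lem}

\begin{proof}
Since each vertex $v$ lies in $d(v)\ge1$ edges,
$$6|H|-5e(H)=\sum_{uv\in E(H)}\left(\frac{6}{d(u)}+\frac{6}{d(v)}-5\right).$$
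The term of $uv$ is at most $0$, $4$ or $7$ according as $\{u,v\}$ contains no tip, one tip or two tips. Each tip is contained in exactly one edge, so there are at least $(6|H|-5e(H))/4$ tips. Given a tip $T$, any other tip that is not separated from $T$ contains an anchor of $T$. Every vertex lies in at most two tips, so there are at most four such tips. Hence a greedy choice of pairwise separated tips keeps at least one fifth of all tips.
\end{proof}

The next observation is standard in work on fans.

\begin{lem}\label{clique}
In a colored complete graph with no blue $F_k$, each set $N_B(x)$ contains a red clique with at least $|N_B(x)|-2k+2$ vertices.
\end{lem}

\begin{proof}
A maximal blue matching in $N_B(x)$ has at most $k-1$ edges, and the vertices of $N_B(x)$ that it misses form a red clique.
\end{proof}

Graphs without tips will be embedded by means of the following bound. Treating the vertices of large degree first is a common way to bound Ramsey numbers in terms of size; see, for example,~\cite{Sudakov}.

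\begin{lem}\label{small}
For every graph $H$ and every $k\ge1$, we have $r(H,F_k)\le\max\{24k^2,\ |H|+3e(H)\}$.
\end{lem}

\begin{proof}
Let $M$ be this maximum, and consider a colored $K_M$ with no blue $F_k$. Let $Z$ be a largest red clique and put $\omega=|Z|$. By Lemma~\ref{clique}, all blue degrees are at most $\omega+2k-2$. Every vertex outside $Z$ has a blue neighbor in $Z$, so $24k^2\le M\le\omega(\omega+2k-1)$. Thus $\omega>4k$, and all blue degrees are at most $3\omega/2$.

We may assume that $|H|>\omega$. Map $\omega$ vertices of largest degree in $H$ onto $Z$. The other vertices have degree at most $2e(H)/\omega$, and we place them one at a time. When $v$ is to be placed, fewer than $|H|$ vertices of $K_M$ are occupied, and at most $(2e(H)/\omega)(3\omega/2)=3e(H)$ are joined in blue to the image of a neighbor of $v$. So some vertex is available for $v$, and we obtain a red $H$.
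\end{proof}

The last lemma says that a reduction can be undone unless an anchor is joined in blue to a large red clique.

\begin{lem}\label{extend}
Let $T$ be a tip of a graph $H$, and let $\varphi$ be a red embedding of $H_T$ in a colored $K_M$ with no blue $F_k$. Then at least one of the following is true.

\noindent
(1) Some red embedding of $H$ in $K_M$ agrees with $\varphi$ on $V(H)\setminus T$.

\noindent
(2) For some anchor $a$ of $T$, the set $N_B(\varphi(a))$ contains a red clique with at least $M-|H|-4k+4$ vertices.
\end{lem}

\begin{proof}
Let $Y$ be the set of the $M-|H|+1$ vertices not used by $\varphi$. If the image of an anchor has at most $2k-1$ red neighbors in $Y$, then it has at least $M-|H|-2k+2$ blue neighbors, and Lemma~\ref{clique} gives~(2). So assume that the image of each anchor has at least $2k$ red neighbors in $Y$. If $|T|=1$, we map the vertex of $T$ to one of them and get~(1).

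Now let $T=\{u,v\}$. Let $x$ and $y$ be the images of the anchors adjacent to $u$ and $v$, respectively, where $x=y$ is allowed. Let $w$ be the image of the new vertex of $H_T$, so that $xw$ and $yw$ are red. Choose $2k$ distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k\in Y$ with all edges $xx_i$ and $yy_i$ red. The triangles $wx_iy_i$ do not form a blue $F_k$, so for some $i$ one of the pairs
$$(x_i,w),\qquad(w,y_i),\qquad(x_i,y_i)$$
spans a red edge. In each pair the first vertex is a red neighbor of $x$ and the second is a red neighbor of $y$. Mapping $(u,v)$ to the red pair gives~(1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For the lower bound, take disjoint red cliques with $n-1$, $n-1$ and $t-1$ vertices, and color all other edges blue. There is no red $G$, since $G$ is connected. There is no blue $tF_k$, since every blue triangle meets the third clique. Hence $r(G,tF_k)\ge2n+t-2$.

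For the upper bound, put
$$N=2n+t-2,\qquad p=kt,\qquad s=4p-3,$$
so that $n\ge36p^2$, and suppose that a colored $K_N$ has no red $G$ and no blue $tF_k$. Since
$$\frac{6n-5e(G)}{20}\ge\frac{7n}{240}>p^2\ge4p-4=s-1,$$
Lemma~\ref{tips} gives pairwise separated tips $T_1,\dots,T_s$ of $G$.

Remove a maximal family of vertex-disjoint blue copies of $F_k$, and let $S$ be the set of the remaining vertices. Then $S$ contains no blue $F_k$, and
$$|S|\ge N-(t-1)(2k+1)=2n-2p+2k-1.$$
As $n\ge36p^2$ and $k\le p$, it follows that
\begin{equation}\label{size}
|S|\ge\frac{23n}{12}\ge24k^2\qquad\text{and}\qquad|S|-n-4k+4\ge n-s.
\end{equation}
In particular, when Lemma~\ref{extend} is applied within $S$ to a graph of order at most $n$, its second outcome provides a red clique with $n-s$ vertices.

\begin{claim}\label{first}
There is a red clique $Z_1\subseteq S$ with $n-s$ vertices.
\end{claim}

\begin{proof}
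Choose a connected graph $H$ of least order such that $e(H)\le|H|+n/12$ and $H$ has no red embedding in $S$. Since $G$ has these properties, $H$ exists and $2\le|H|\le n$.

Suppose that $H$ has no tip. Then $6|H|\le5e(H)\le5|H|+5n/12$ by Lemma~\ref{tips}, so $|H|\le5n/12$ and $e(H)\le n/2$. Thus $|H|+3e(H)\le23n/12$, and Lemma~\ref{small} and~\eqref{size} give a red $H$ in $S$, a contradiction.

So $H$ has a tip $T$. By the choice of $H$, the graph $H_T$ has a red embedding in $S$ while $H$ has none. Lemma~\ref{extend} now gives the clique.
\end{proof}

\begin{claim}\label{second}
There is a red clique $Z_2$ with $n-s$ vertices that is disjoint from $Z_1$.
\end{claim}

\begin{proof}
For $0\le i\le s$, let $G_i$ arise from $G$ by reducing $T_{i+1},\dots,T_s$; thus $|G_0|=n-s$ and $G_s=G$. Let $A$ be the set of all anchors of $T_1,\dots,T_s$. Because these tips are separated, none of them meets $A$, and $T_i$ is a tip of $G_i$ with the same anchors as in $G$. Reducing it gives $G_{i-1}$.

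Embed $G_0$ in $Z_1$, and use Lemma~\ref{extend} within $S$ to restore $T_1,\dots,T_s$ in turn. As long as the first outcome occurs, the vertices of $A$ keep their images in $Z_1$. There is no red $G$, so the second outcome occurs at some step. Hence, for some $z\in Z_1$, the set $N_B(z)$ contains a red clique $Z_2$ with $n-s$ vertices. Since $Z_1$ is a red clique, it is disjoint from $N_B(z)$.
\end{proof}

From now on we work in the whole of $K_N$.

\begin{claim}\label{common}
For $i=1,2$, no $s$ vertices outside $Z_i$ have $2s$ common red neighbors in $Z_i$.
\end{claim}

\begin{proof}
Suppose that a set $X$ of $s$ such vertices exists. Taking one vertex from each of $T_1,\dots,T_s$, we obtain an independent set $I$ of $G$ whose $s$ vertices have at most $2s$ neighbors in total. Map $I$ onto $X$, these neighbors to common red neighbors of $X$ in $Z_i$, and the rest of $G$ onto the rest of $Z_i$. This is a red embedding of $G$, a contradiction.
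\end{proof}

Let $W_i$ be the set of vertices outside $Z_i$ with at most $2s+p$ blue neighbors in $Z_i$. Any $s$ vertices of $W_i$ would have at least $n-s-s(2s+p)\ge2s$ common red neighbors in $Z_i$, because
$$s(2s+p+3)=(4p-3)(9p-3)<36p^2\le n.$$
So Claim~\ref{common} gives $|W_i|\le s-1$, that is, $|Z_i\cup W_i|\le n-1$. As $N=2(n-1)+t$, there are $t$ vertices $c_1,\dots,c_t$ outside $Z_1\cup W_1\cup Z_2\cup W_2$. Each of them has more than $2s+p$ blue neighbors in each of $Z_1$ and $Z_2$.

We now choose $p=kt$ blue triangles one at a time, $k$ of them through each $c_j$, so that every triangle takes one unused vertex from $Z_1$ and one from $Z_2$. Before each choice, fewer than $p$ vertices of either clique have been used, so $c_j$ has at least $2s$ unused blue neighbors in each clique. By Claim~\ref{common}, some edge between these two sets of neighbors is blue, and this edge completes the next triangle. The chosen triangles form a blue $tF_k$. This contradiction proves Theorem~\ref{main}. \hfill$\blacksquare$

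\section{Concluding Remark}

We chose the constants $36$ and $13/12$ to keep the arithmetic short. For $t=1$, a lower bound on $n$ of order $k^2$ is necessary, as the result of~\cite{ZBC} on stars shows. We do not know whether the factor $t^2$ in Theorem~\ref{main} can be replaced by $t$. For stars it can: the auxiliary result~\cite[Theorem~6]{HZCfan} gives $r(K_{1,n-1},tF_k)=2n+t-2$ for $n\ge\max\{12tk+2k,6tk^2\}$. Our proof does not use that result and does not recover its full range.

\end{document}
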